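\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CF{{\mathcal F}}
\def\ID{\mathcal{ID}}
\def\d{\,{\rm d}}
\def\ri{{\rm i}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rearrangement inequalities for free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Riesz--Sobolev rearrangement inequality for sets in free probability, with all cases of equality. For general densities the inequality is false. It holds along a symmetric free L\'evy process if and only if the L\'evy measure has the form $k(x)\d x/|x|$ with $|x|k(x)$ decreasing in $|x|$. For the symmetric free stable laws this means that the index is at least $1$.
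\end{abstract}

\section{Introduction}

A convolution of probability measures is most concentrated when its factors are symmetric and unimodal. This principle goes back to F.~Riesz \cite{Ri} and S.~L.~Sobolev \cite{So}. For a Borel set $C\subseteq\R$, let $C^\#$ be the closed interval centered at $0$ with the same Lebesgue measure $|C|$. For a probability measure $\mu$, let $\mu^\#$ be obtained by rearranging the density of $\mu$ in symmetric decreasing order and moving the singular part, if any, to the origin. The Riesz--Sobolev inequality (see also \cite{BLL}) states that
\begin{equation}\label{classical}
(\mu_1*\cdots*\mu_n)(C)\le(\mu_1^\#*\cdots*\mu_n^\#)(C^\#)
\end{equation}
for absolutely continuous $\mu_1,\dots,\mu_n$. It is the quantitative form of Wintner's theorem that convolution preserves symmetric unimodality. It leads to sharp estimates for norms and entropies of sums \cite{WM} and to symmetrization of L\'evy processes \cite{BM}. Its cases of equality for sets were found by A.~Burchard \cite{Bu}.

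In free probability the theory of unimodality has been qualitative. P.~Biane showed that the free stable laws are unimodal (appendix to \cite{BP}), and T.~Hasebe and S.~Thorbj{\o}rnsen \cite{HT} extended this to all freely selfdecomposable laws. Free L\'evy processes were treated in \cite{HS}, and it was proved in \cite{HU} that free Brownian motion preserves symmetric unimodality. On the quantitative side, D.~Voiculescu \cite[Proposition~4.7]{Vo} showed that free convolution does not increase the $L^q$-norms of a density, and sharp inequalities are known for free entropy and free Fisher information (see \cite{SV,ST}). We know of no earlier result on the free analog of \eqref{classical}, namely
\begin{equation}\label{free}
(\mu_1\boxplus\cdots\boxplus\mu_n)(C)\le(\mu_1^\#\boxplus\cdots\boxplus\mu_n^\#)(C^\#).
\end{equation}

By multilinearity, \eqref{classical} is equivalent to its special case for sets, in which each $\mu_j$ is uniformly distributed on a Borel set. Free convolution is not multilinear, and we show that sets and functions behave differently.
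\begin{itemize}
\item Inequality \eqref{free} holds for sets, with any number of factors. Apart from the trivial cases, equality requires all the sets to be intervals (Theorem~\ref{main-sets}).
\item For an arbitrary $\mu$ and a freely infinitely divisible $\nu$ we have $(\mu\boxplus\nu)(C)\le(\mu^\#\boxplus\nu^\flat)(C^\#)$. Here $\nu^\flat$ is a symmetric freely selfdecomposable law, obtained by rearranging the L\'evy measure of $\nu$ in the variable $1/x$ (Theorem~\ref{main-functions}).
\item For a symmetric free convolution semigroup $(\nu_t)$, the inequality $(\mu\boxplus\nu_t)(C)\le(\mu^\#\boxplus\nu_t)(C^\#)$ holds for all $\mu$, $t$ and $C$ exactly when the L\'evy measure is $k(x)\d x/|x|$ with $|x|k(x)$ decreasing in $|x|$ (Theorem~\ref{main-iff}). Thus \eqref{free} is false in general, and for stable laws of index below $1$ no multiplicative constant repairs it (Proposition~\ref{no-constant}).
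\end{itemize}

In \cite{HT}, following \cite{Bi97}, the level sets of a density are studied by means of the level lines of the imaginary part of the Cauchy transform. We integrate the Nevanlinna counting function along such lines and obtain the mass lying above each level. Free convolution with an infinitely divisible law acts on the counting function by subtracting a harmonic function, and this makes A.~Baernstein's star function \cite{Ba74,Ba78} available. Integral formulas for counting functions are classical (see e.g.\ \cite{ESS}), and Lemma~\ref{key} is a half-plane version of Baernstein's comparison in \cite{Ba78}. We prove both in the forms that we need.

Section~\ref{background} collects the background material. Sets, and more generally bounded densities, are treated in Section~\ref{bounded}, and infinitely divisible factors in Section~\ref{idcase}. In Section~\ref{general} we prove the characterization and give the counterexamples.

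\section{Background}\label{background}

Points of the lower half-plane $\C^-$ are always written $w=s-\ri h$ with $h>0$. The words increasing and decreasing are used in the weak sense.

\subsection{Cauchy transforms and subordination}

For a probability measure $\mu$ on $\R$ and $z=x+\ri y$ in $\C^+$ we put
\[
G_\mu(z)=\int_\R\frac{\mu({\rm d}t)}{z-t},\qquad F_\mu=\frac1{G_\mu},\qquad v_\mu=-\im G_\mu .
\]
Then $\pi^{-1}v_\mu(\cdot+\ri y)$ is the density of the classical convolution of $\mu$ with the Cauchy law of scale $y$. In particular, $\mu$ has a density bounded by $b$ if and only if $v_\mu\le\pi b$.

Let $\CF$ be the class of analytic maps $\phi\colon\C^+\to\C^+$ such that $\phi(z)/z\to1$ as $z\to\infty$ non-tangentially. These are exactly the functions $F_\mu$ (see \cite{BV}). They have finite boundary values almost everywhere. They satisfy $\im\phi(z)\ge\im z$, and equality at a single point forces $\phi$ to be a real translation. Write $P(\zeta,t)=\pi^{-1}\im\zeta/|\zeta-t|^2$ for the Poisson kernel. Since $\phi-t\in\CF$ for real $t$, we have
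\begin{equation}\label{stochastic}
\int_\R P(\phi(x+\ri\eps),t)\d x=1\qquad(\phi\in\CF,\ t\in\R,\ \eps>0).
\end{equation}

Near $0$, in any sector around the negative imaginary axis, $G_\mu$ has a right inverse $K_\mu(w)=1/w+R_\mu(w)$, and $R_{\mu\boxplus\nu}=R_\mu+R_\nu$ (see \cite{BV}). By the subordination theorem \cite{Vo,Bi98,BB} there are $\omega_1,\omega_2$ in $\CF$ such that
\begin{equation}\label{sub}
G_{\mu\boxplus\nu}=G_\mu\circ\omega_1=G_\nu\circ\omega_2,\qquad
\omega_1(z)+\omega_2(z)=z+F_{\mu\boxplus\nu}(z).
\end{equation}
In particular a bound on the density of $\mu$ is inherited by $\mu\boxplus\nu$. For $z=\ri y$ with $y$ large we have $\omega_1(z)=K_\mu(G_{\mu\boxplus\nu}(z))$, and hence
\begin{equation}\label{sub2}
z=\omega_1(z)+R_\nu(G_{\mu\boxplus\nu}(z)).
\end{equation}

\subsection{Free infinite divisibility}

A law $\nu$ belongs to the class $\ID(\boxplus)$ of freely infinitely divisible laws if and only if $R_\nu$ extends to $\C^-$ as
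\[
R_\nu(w)=\eta+aw+\int_\R\Big(\frac{x}{1-wx}-x1_{[-1,1]}(x)\Big)\rho({\rm d}x),
\]
where $\eta\in\R$, $a\ge0$ and $\rho$ is a L\'evy measure (see \cite{BV,BT}). We call $(a,\rho,\eta)$ the triplet of $\nu$, and we let $\nu_t$ be the law with $R$-transform $tR_\nu$. The law $\nu$ is freely selfdecomposable if and only if $\rho({\rm d}x)=k(x)\d x/|x|$, where $k$ decreases with $|x|$ on each half-line \cite{BT}.

Let $m$ be the push-forward of $\rho$ by $x\mapsto1/x$. The function that we shall use is
\begin{equation}\label{defD}
D_\nu(s-\ri h):=-\im R_\nu(s-\ri h)=ah+\int_\R\frac{h}{(s-t)^2+h^2}\,m({\rm d}t)\ \ge0 .
\end{equation}

\subsection{Unimodality and concentration}

A probability measure is \emph{unimodal} if, apart from a possible atom at some point $c$, it has a density that increases on $(-\infty,c)$ and decreases on $(c,\infty)$. Weak limits of unimodal laws are unimodal. By Wintner's theorem, so are classical convolutions of symmetric unimodal laws (see \cite{Sa}). We also use the following fact from \cite[Section~6]{FHS}:
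\begin{quote}
\emph{If $\mu$ is unimodal, then $G_\mu$ is injective on $\C^+$, and its range meets every horizontal line in an interval (possibly empty).}
\end{quote}
Whenever $G_\mu$ is injective, $K_\mu$ denotes its inverse on all of $G_\mu(\C^+)$.

\begin{lemma}\label{criterion}
Let $\kappa$ be a symmetric law such that $G_\kappa$ is injective. Then $\kappa$ is unimodal if and only if $\partial_s\im K_\kappa\le0$ at all points of $G_\kappa(\C^+)$ with $s>0$.
\end{lemma}

\begin{proof}
We have $G_\kappa(-\bar z)=-\overline{G_\kappa(z)}$, so by injectivity $\re G_\kappa(z)=0$ only when $\re z=0$. The behavior at infinity then shows that $\re G_\kappa(z)$ and $\re z$ have the same sign. At $w=G_\kappa(z)$ we have
\[
\partial_s\im K_\kappa(w)=\im\frac1{G_\kappa'(z)}=\frac{\partial_xv_\kappa(z)}{|G_\kappa'(z)|^2}.
\]
So the condition says that the convolution of $\kappa$ with every centered Cauchy law is unimodal. By Wintner's theorem and weak closedness, this is equivalent to the unimodality of $\kappa$.
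\end{proof}

If $\mu$ has singular part $\mu_{\rm s}$ and its absolutely continuous part has density $f$, we define for $h>0$
\[
M_\mu(h)=\sup_{|C|<\infty}\big(\pi\mu(C)-h|C|\big)=\pi\mu_{\rm s}(\R)+\int_\R(\pi f-h)_+\d x .
\]
Note that $M_\mu=M_{\mu^\#}\le\pi$. We write $\mu\prec\kappa$ if $M_\mu\le M_\kappa$ on $(0,\infty)$.

\begin{lemma}\label{Mfacts}
\textup{(i)} $M_\mu(h)=\lim_{\eps\searrow0}\int_\R(v_\mu(x+\ri\eps)-h)_+\d x$.

\textup{(ii)} If $\mu(C)\le\kappa(C^\#)$ for all Borel sets $C$, then $\mu\prec\kappa$. The converse holds when $\kappa$ is symmetric and unimodal.
\end{lemma}

\begin{proof}
(i) The integral equals $M_{\mu_\eps}(h)$, where $\mu_\eps$ is the convolution of $\mu$ with a Cauchy law. Since $\mu_\eps$ is an average of translates of $\mu$, this is at most $M_\mu(h)$. The supremum defining $M_\mu(h)$ may be restricted to open sets $C$, and for these $\liminf\mu_\eps(C)\ge\mu(C)$.

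(ii) The first claim is immediate. For the second, let $|C|=2\ell\in(0,\infty)$, and let $u$ be the decreasing right-continuous density of $\kappa$ on $(0,\infty)$. If $u(\ell)=0$, then $\kappa(C^\#)=1$. Otherwise put $h=\pi u(\ell)$. The supremum defining $M_\kappa(h)$ is attained at $C^\#$, so
\begin{equation}\label{chain}
\pi\mu(C)\le M_\mu(h)+h|C|\le M_\kappa(h)+h|C|=\pi\kappa(C^\#).
\end{equation}
The case $|C|=0$ follows by enlarging $C$ and passing to the limit, and the case $|C|=\infty$ is trivial.
\end{proof}

\section{The case of bounded densities}\label{bounded}

Let $U_a$ be the uniform law on $[-a,a]$. Its Cauchy transform $\frac1{2a}\log\frac{z+a}{z-a}$ maps $\C^+$ conformally onto the strip
\[
\Sigma_a=\{s-\ri h\mid 0<h<\tfrac{\pi}{2a}\},
\]
and its inverse is $K_{U_a}(w)=a\coth(aw)$. We first replace one factor at a time by a uniform law. The Jensen step in the next proof is the familiar one from Littlewood's subordination principle and from \cite{Vo}.

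\begin{proposition}\label{one-factor}
Let $\mu$ have a density bounded by $\frac1{2a}$, and let $\nu$ be any probability measure. Then $\mu\boxplus\nu\prec U_a\boxplus\nu$. If $\nu$ is not a Dirac measure and $M_{\mu\boxplus\nu}(h)=M_{U_a\boxplus\nu}(h)>0$ for some $h$, then $\mu$ is a translate of $U_a$.
\end{proposition}

\begin{proof}
The bound on the density gives $G_\mu(\C^+)\subseteq\Sigma_a$. Hence $\phi=K_{U_a}\circ G_\mu$ is a self-map of $\C^+$. It belongs to $\CF$, since $wK_{U_a}(w)\to1$ as $w\to0$. With $\omega_1$ as in \eqref{sub}, put
\[
\Phi(z)=z+\phi(\omega_1(z))-\omega_1(z).
\]
Then $\im\Phi(z)\ge\im z$, and $\Phi\in\CF$. Let $z=\ri y$ with $y$ large, and let $w=G_{\mu\boxplus\nu}(z)$. By \eqref{sub} and \eqref{sub2},
\[
\Phi(z)=K_{U_a}(w)+R_\nu(w)=K_{U_a\boxplus\nu}(w).
\]
Analytic continuation now gives
\begin{equation}\label{factor}
G_{\mu\boxplus\nu}=G_{U_a\boxplus\nu}\circ\Phi\qquad\text{on }\C^+ .
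\end{equation}

Let $p$ and $u$ be the densities of $\mu\boxplus\nu$ and $U_a\boxplus\nu$. Fix $h>0$ and define, for $\zeta$ in $\C^+$,
\[
W(\zeta)=\int_\R P(\zeta,t)(\pi u(t)-h)_+\d t-\Big(\int_\R P(\zeta,t)(\pi u(t)-h)\d t\Big)_+\ \ge0 .
\]
The last term is $(v_{U_a\boxplus\nu}(\zeta)-h)_+$. We put $\zeta=\Phi(x+\ri\eps)$ and integrate over $x$. By \eqref{stochastic} and \eqref{factor},
\begin{equation}\label{deficit}
\int_\R(v_{\mu\boxplus\nu}(x+\ri\eps)-h)_+\d x+\int_\R W(\Phi(x+\ri\eps))\d x=M_{U_a\boxplus\nu}(h).
\end{equation}
The first assertion follows from Lemma~\ref{Mfacts}(i).

Suppose now that $M_{\mu\boxplus\nu}(h)=M_{U_a\boxplus\nu}(h)>0$. Then $\pi u-h$ takes both signs on sets of positive measure, so $W$ is continuous and strictly positive on $\C^+$. The second integral in \eqref{deficit} tends to $0$ with $\eps$. By Fatou's lemma, the boundary value $\Phi(x)$ is therefore real for almost all $x$.

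Choose such an $x$ at which $\omega_1$, $\omega_2$ and $G_{\mu\boxplus\nu}$ have finite boundary values and $v_{\mu\boxplus\nu}(x)=\pi p(x)>0$. If $\omega_1(x)$ were real, then \eqref{sub} would give
\[
\im\omega_2(x)=\im F_{\mu\boxplus\nu}(x)>0\qquad\text{and}\qquad F_\nu(\omega_2(x))=F_{\mu\boxplus\nu}(x),
\]
and $\nu$ would be a Dirac measure. So $\omega_1(x)\in\C^+$. Since $\Phi(x)$ is real, $\im\phi(\omega_1(x))=\im\omega_1(x)$. Hence $\phi$ is a real translation, and $G_\mu=G_{U_a}\circ\phi$ shows that $\mu$ is a translate of $U_a$.
\end{proof}

\begin{lemma}\label{uniforms}
Let $n\ge2$ and $V=U_{a_1}\boxplus\cdots\boxplus U_{a_n}$. Then $V$ is symmetric and unimodal, and its density $u$ takes each positive value only on a null set.
\end{lemma}

\begin{proof}
Put $b=\max_ja_j$. Since $u\le\frac1{2b}$, the function $G_V$ maps $\C^+$ into $\Sigma_b$. On this strip
\[
K(w)=\sum_{j=1}^na_j\coth(a_jw)-\frac{n-1}w
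\]
is analytic, and $K(G_V(z))=z$ on $\C^+$ by analytic continuation. So $G_V$ is injective. A direct computation gives
\begin{equation}\label{imK}
\im K(s-\ri h)=\frac h{s^2+h^2}\Big(\sum_{j=1}^n\theta_{a_j}(s,h)-(n-1)\Big),
\end{equation}
where
\[
\theta_a(s,h)=ah\cot(ah)\,\frac{1+s^2/h^2}{1+\sinh^2(as)/\sin^2(ah)} .
\]

We claim that $\theta_a$ is strictly decreasing in $s>0$. As a function of $q=s^2$, the denominator $B(q)$ is a power series with positive coefficients, with $B(0)=1$ and $B'(0)=a^2/\sin^2(ah)>h^{-2}$. The derivative of $(1+q/h^2)/B(q)$ has the sign of
\[
h^{-2}\big(B(q)-qB'(q)\big)-B'(q)\le h^{-2}-B'(0)<0 ,
\]
which proves the claim. On $G_V(\C^+)$ both factors in \eqref{imK} are positive, and both decrease in $s>0$. Lemma~\ref{criterion} shows that $V$ is unimodal.

On $G_V(\C^+)$ we also have $\sum_ja_jh\cot(a_jh)>n-1$. The left side is continuous in $h$, and it is less than $n-1$ at $h=\frac\pi{2b}$. Hence the range of $G_V$ stays away from the lower edge of $\Sigma_b$. For almost every $x$ with $\pi u(x)=h>0$, the boundary value $G_V(x)=s-\ri h$ therefore lies in $\Sigma_b$ and satisfies $K(s-\ri h)=x$. By \eqref{imK} and the claim there are at most two possible values of $s$, and hence of $x$.
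\end{proof}

\begin{theorem}\label{main-sets}
Let $n\ge2$, and for $j=1,\dots,n$ let $\mu_j$ be a probability measure with a density bounded by $\frac1{2a_j}$. Then for every Borel set $C$,
\begin{equation}\label{RS}
(\mu_1\boxplus\cdots\boxplus\mu_n)(C)\le(U_{a_1}\boxplus\cdots\boxplus U_{a_n})(C^\#).
\end{equation}
In particular, \eqref{free} holds when each $\mu_j$ is uniformly distributed on a Borel set of finite positive measure.

Suppose that $|C|>0$ and that the right side of \eqref{RS} is less than $1$. Then equality holds if and only if there are real numbers $c_j$ such that $\mu_j$ is uniform on $[c_j-a_j,c_j+a_j]$ for each $j$, and $C$ differs from $C^\#+\sum_jc_j$ by a null set.
\end{theorem}

\begin{proof}
Put $S_j=U_{a_1}\boxplus\cdots\boxplus U_{a_j}\boxplus\mu_{j+1}\boxplus\cdots\boxplus\mu_n$. Proposition~\ref{one-factor} gives $S_0\prec S_1\prec\cdots\prec S_n=V$. Inequality \eqref{RS} follows from Lemmas~\ref{uniforms} and~\ref{Mfacts}(ii).

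Assume that equality holds, with $|C|=2\ell>0$ and $V(C^\#)<1$. Then $h=\pi u(\ell)>0$. By Lemma~\ref{uniforms} we have $\pi u>h$ almost everywhere on $C^\#$, so $M_V(h)>0$. Equality in \eqref{chain} gives $M_{S_0}(h)=\cdots=M_{S_n}(h)>0$. In the step from $S_{j-1}$ to $S_j$, the free convolution of the other factors has a density, so it is not a Dirac measure. Proposition~\ref{one-factor} shows that $\mu_j$ is the translate of $U_{a_j}$ by some $c_j$.

Thus $S_0$ is the translate of $V$ by $\sum_jc_j$. The set $C$ attains the supremum defining $M_{S_0}(h)$. So it agrees, up to a null set, with the interval on which the density of $S_0$ exceeds $h/\pi$. The converse is clear.
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{main-sets}, let $p$ and $u$ be the densities of $\mu_1\boxplus\cdots\boxplus\mu_n$ and $U_{a_1}\boxplus\cdots\boxplus U_{a_n}$. Then $\|p\|_q\le\|u\|_q$ for $1\le q\le\infty$, and
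\[
|\{p>0\}|^2\ge\sum_{j=1}^n(2a_j)^2 .
\]
\end{corollary}

\begin{proof}
For $1<q<\infty$ we have $\int(\pi p)^q\d x=q(q-1)\int_0^\infty h^{q-2}M_{S_0}(h)\d h$, and similarly for $u$. The case $q=\infty$ follows in the limit. Next, \eqref{RS} with $C=\{p>0\}$ shows that $V$ is supported on $C^\#$. Being symmetric and unimodal, $V$ is a mixture of centered uniform laws, so its variance is at most $|C|^2/12$. This variance equals $\sum_j(2a_j)^2/12$.
\end{proof}

The case $q=\infty$ corresponds to Rogozin's inequality \cite{Ro}. For uniform laws on sets $A_j$, the last assertion is a Brunn--Minkowski inequality: the support of the free convolution has measure at least $(\sum_j|A_j|^2)^{1/2}$.

\section{The case of an infinitely divisible factor}\label{idcase}

For an arbitrary probability measure $\mu$ and $\eps\ge0$ we introduce the counting functions
\[
N_\mu^\eps(w)=\sum_{z\in\C^+:\ G_\mu(z)=w}(\im z-\eps)_+,\qquad N_\mu=N_\mu^0\qquad(w\in\C^-),
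\]
where preimages are counted with multiplicity. Note that $N^\eps_\mu\nearrow N_\mu$ as $\eps\searrow0$.

\begin{lemma}\label{counting}
For $\eps>0$ the function $N_\mu^\eps$ is continuous and subharmonic on $\C^-$, and it vanishes for $|w|\ge1/\eps$. For every $h>0$,
\begin{equation}\label{mass}
\int_\R N_\mu(s-\ri h)\d s=M_\mu(h).
\end{equation}
\end{lemma}

\begin{proof}
The vanishing follows from $|G_\mu(z)|\le1/\im z$. The sets $\{z\mid\im z\ge\eps,\ v_\mu(z)\ge h\}$ are compact, so a point $w_0$ has only finitely many preimages $z_j$ with $\im z_j\ge\eps$. For $w$ near $w_0$, all preimages with $\im z\ge\eps$ lie in small discs around the $z_j$. By Rouch\'e's theorem, the number of preimages in each disc is the multiplicity of $z_j$. Hence $N^\eps_\mu$ is continuous. In a punctured neighborhood of $w_0$ it is locally a finite sum of positive parts of harmonic functions. It is therefore subharmonic there, and by continuity also at $w_0$.

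The open set $\{\im z>\eps,\ v_\mu>h\}$ is bounded. Its boundary consists of finitely many segments of the line $\im z=\eps$ and analytic arcs of the level set $\{v_\mu=h\}$. Green's identity for the harmonic functions $v_\mu-h$ and $\im z-\eps$ on this set gives
\begin{equation}\label{green}
\int_\R(v_\mu(x+\ri\eps)-h)_+\d x=\int_{\{v_\mu=h\}}(\im z-\eps)_+|G_\mu'(z)|\,|{\rm d}z|=\int_\R N^\eps_\mu(s-\ri h)\d s .
\end{equation}
In the last step we substituted $s=\re G_\mu(z)$ on each arc. Now let $\eps\searrow0$ and use Lemma~\ref{Mfacts}(i).
\end{proof}

\begin{lemma}\label{subtract}
Let $\mu$ be a probability measure and let $\nu\in\ID(\boxplus)$. Then
\begin{equation}\label{subtraction}
N_{\mu\boxplus\nu}(w)=\sum_{\zeta\in\C^+:\ G_\mu(\zeta)=w}\big(\im\zeta-D_\nu(w)\big)_+\le\big(N_\mu(w)-D_\nu(w)\big)_+ .
\end{equation}
If $G_\mu$ is injective, then equality holds, and $G_{\mu\boxplus\nu}$ is injective with inverse $K_\mu+R_\nu$.
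\end{lemma}

\begin{proof}
By analytic continuation, \eqref{sub2} holds on all of $\C^+$. Thus $H(\zeta)=\zeta+R_\nu(G_\mu(\zeta))$ is a left inverse of $\omega_1$, and $\omega_1$ is injective. If $G_{\mu\boxplus\nu}(z)=w$, then $\zeta=\omega_1(z)$ is a preimage of $w$ under $G_\mu$ with the same multiplicity, and $\im z=\im\zeta-D_\nu(w)$.

Conversely, suppose that $G_\mu(\zeta)=w$ and $\im\zeta>D_\nu(w)$. Then $z=H(\zeta)$ lies in $\C^+$. Both $\zeta$ and $\omega_1(z)$ are fixed points of the map $\xi\mapsto z-R_\nu(G_\mu(\xi))$. This map sends $\C^+$ into $\{\im\xi\ge\im z\}$, so it is not the identity, and by Schwarz's lemma it has at most one fixed point. Hence $\zeta=\omega_1(z)$ and $G_{\mu\boxplus\nu}(z)=w$. This proves the identity in \eqref{subtraction}. The inequality holds because $D_\nu\ge0$, and the last assertions are immediate.
\end{proof}

We come to the main estimate, which is proved by Baernstein's method.

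\begin{lemma}\label{key}
Suppose that $\mu\prec\kappa$, where $\kappa$ is symmetric and unimodal. Then for every $h>0$ and every bounded Borel set $E\subseteq\R$,
\[
\int_EN_\mu(s-\ri h)\d s\le\int_{E^\#}N_\kappa(s-\ri h)\d s .
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $N=N^\eps_\mu$ in place of $N_\mu$, for a fixed $\eps>0$. By approximation we may assume that $E$ is a union of at most $n$ intervals. On the quadrant $Q=\{(\ell,h)\mid\ell,h>0\}$ we define
\[
T(\ell,h)=\max_E\int_EN(s-\ri h)\d s,\qquad T_\kappa(\ell,h)=\int_{-\ell}^\ell N_\kappa(s-\ri h)\d s,
\]
where the maximum is over unions $E$ of at most $n$ compact intervals with $|E|=2\ell$. Since $N$ is continuous and has bounded support, the maximum is attained and $T$ is continuous. We must show that $T\le T_\kappa$.

\emph{Step 1: $T$ is subharmonic.} Fix $(\ell,h)$ and a maximizer $E$, written as a disjoint union of non-degenerate compact intervals. For small real $\delta$, let $E^\delta$ be obtained from $E$ by moving its leftmost endpoint by $-\delta$ and all its other endpoints by $+\delta$. Then $|E^\delta|=2(\ell+\delta)$, and
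\[
1_{E^\delta}+1_{E^{-\delta}}=1_{E+\delta}+1_{E-\delta}\qquad\text{almost everywhere.}
\]
Hence, for every $h'>0$,
\[
\int_E\big(N(s+\delta-\ri h')+N(s-\delta-\ri h')\big)\d s\le T(\ell+\delta,h')+T(\ell-\delta,h').
\]
Take $\delta=r\cos\vartheta$ and $h'=h+r\sin\vartheta$ with $r$ small, and average over $\vartheta$. The sub-mean value property of $N$ gives
\[
T(\ell,h)\le\frac1{2\pi}\int_0^{2\pi}T(\ell+r\cos\vartheta,h+r\sin\vartheta)\d\vartheta .
\]

\emph{Step 2: properties of $T_\kappa$.} Put $\Omega=G_\kappa(\C^+)$. Its horizontal slices are centered intervals, and $N_\kappa$ equals $\im K_\kappa$ on $\Omega$ and $0$ elsewhere. The function $N_\kappa$ is continuous, being the uniform limit of $N_\kappa^\eps=(N_\kappa-\eps)_+$. So $T_\kappa$ is continuous.

If $\ell-\ri h\in\Omega$, then the segment $[-\ell,\ell]-\ri h$ lies in $\Omega$, where $N_\kappa$ is harmonic. Near such a point,
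\[
\Delta T_\kappa=\partial_sN_\kappa(\ell-\ri h)-\partial_sN_\kappa(-\ell-\ri h)+\int_{-\ell}^\ell\partial_h^2N_\kappa(s-\ri h)\d s=0 .
\]
If $\ell-\ri h\notin\Omega$, then the whole slice is contained in $[-\ell,\ell]$, and \eqref{mass} gives
\[
T_\kappa(\ell,h)=M_\kappa(h)\ge M_\mu(h)\ge T(\ell,h).
\]
It follows that $(T-T_\kappa)_+$ is subharmonic on all of $Q$. It is bounded by $\pi$.

\emph{Step 3: boundary values.} As $\ell\to0$ we have $T\to0$, locally uniformly in $h>0$. Since $\im z\le\im F_\kappa(z)$, we also have $N_\kappa(s-\ri h)\le h/(s^2+h^2)$. Therefore
\[
T-T_\kappa\le M_\kappa(h)-T_\kappa=\int_{|s|>\ell}N_\kappa(s-\ri h)\d s\le2\arctan\frac h\ell ,
\]
which tends to $0$ as $h\to0$, locally uniformly in $\ell>0$. Thus the bounded subharmonic function $(T-T_\kappa)_+$ tends to $0$ at every boundary point of $Q$ other than $0$ and $\infty$. By the extended maximum principle it vanishes.
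\end{proof}

Next we define the rearrangement of an infinitely divisible law. Let $\nu$ have triplet $(a,\rho,\eta)$, and let $g$ be the density of the absolutely continuous part of the measure $m$ in \eqref{defD}. The symmetric \emph{increasing} rearrangement of $g$ is
\[
g^\flat(t)=\int_0^\infty\big(1-1_{\{g\le r\}^\#}(t)\big)\d r ,
\]
where $A^\#=\R$ if $|A|=\infty$.

\begin{lemma}\label{flat}
The measure $\rho^\flat({\rm d}x)=x^{-2}g^\flat(1/x)\d x$ is a L\'evy measure. The law $\nu^\flat$ with triplet $(a,\rho^\flat,0)$ is symmetric and freely selfdecomposable. The function $D_{\nu^\flat}(s-\ri h)$ increases with $|s|$, and for all $h>0$ and all bounded Borel sets $E$,
\[
\int_ED_\nu(s-\ri h)\d s\ge\int_{E^\#}D_{\nu^\flat}(s-\ri h)\d s .
\]
\end{lemma}

\begin{proof}
Put $P_h(s)=h/(s^2+h^2)$. By the classical inequality \eqref{classical},
\[
\int_EP_h*1_A\le\int_{E^\#}P_h*1_{A^\#}
\]
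for every Borel set $A$; this is trivial if $|A|=\infty$. We subtract both sides from $\pi|E|$, take $A=\{g\le r\}$ and integrate over $r$. This gives
\[
\infty>\int_EP_h*g\ge\int_{E^\#}P_h*g^\flat .
\]
In particular $\int g^\flat(t)(1+t^2)^{-1}\d t<\infty$, which means that $\rho^\flat$ is a L\'evy measure. The push-forward of $\rho^\flat$ by $x\mapsto1/x$ has density $g^\flat$, so the asserted inequality follows from \eqref{defD}. Each function $P_h*(1-1_{A^\#})$ increases with $|s|$, and hence so does $D_{\nu^\flat}$. Finally, $g^\flat(1/x)/|x|$ is even and decreases with $|x|$, so $\nu^\flat$ is symmetric and freely selfdecomposable.
\end{proof}

\begin{theorem}\label{main-functions}
Let $\mu$ be any probability measure on $\R$ and let $\nu\in\ID(\boxplus)$. Then $\mu^\#\boxplus\nu^\flat$ is symmetric and unimodal, and for every Borel set $C$,
\[
(\mu\boxplus\nu)(C)\le(\mu^\#\boxplus\nu^\flat)(C^\#).
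\]
The same holds with $\mu^\#$ replaced by any symmetric unimodal $\kappa$ such that $\mu\prec\kappa$.
\end{theorem}

\begin{proof}
We prove the last assertion, which contains the first. By Lemma~\ref{subtract}, $G_{\kappa\boxplus\nu^\flat}$ is injective, and the imaginary part of its inverse is $\im K_\kappa-D_{\nu^\flat}$. For $s>0$ this function has non-positive derivative in $s$, by Lemmas~\ref{criterion} and~\ref{flat}. Lemma~\ref{criterion} then shows that $\kappa\boxplus\nu^\flat$ is unimodal.

Fix $h>0$, and let all functions below be evaluated at $s-\ri h$. For a bounded Borel set $E$, Lemmas~\ref{key} and~\ref{flat} give
\[
\int_E(N_\mu-D_\nu)\d s\le\int_{E^\#}(N_\kappa-D_{\nu^\flat})\d s\le\int_\R(N_\kappa-D_{\nu^\flat})_+\d s=M_{\kappa\boxplus\nu^\flat}(h),
\]
where the equality comes from Lemma~\ref{subtract} and \eqref{mass}. Let $E$ increase to $\{N_\mu>D_\nu\}$. By \eqref{mass} and \eqref{subtraction},
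\[
M_{\mu\boxplus\nu}(h)\le\int_\R(N_\mu-D_\nu)_+\d s\le M_{\kappa\boxplus\nu^\flat}(h).
\]
An application of Lemma~\ref{Mfacts}(ii) completes the proof.
\end{proof}

\section{The general case}\label{general}

We now determine when a symmetric semigroup may be left unchanged on the right side of Theorem~\ref{main-functions}. The obstruction is that a narrow peak of $\mu$ is flattened at a rate governed by $D_\nu(s-\ri h)$, where $s$ is the Hilbert transform of the rest of $\mu$ at the peak. Rearranging $\mu$ changes $s$.

\begin{lemma}\label{necessary}
Let $\nu\in\ID(\boxplus)$ be symmetric. Suppose that $\mu\boxplus\nu_t\prec\mu^\#\boxplus\nu_t$ for all $t>0$ and all unimodal $\mu$ with a bounded density. Then $D_\nu(s-\ri h)$ is increasing in $s>0$ for every $h>0$.
\end{lemma}

\begin{proof}
Fix $h>0$ and write $D(s)=D_\nu(s-\ri h)$. This function is smooth and even. Let $\mu$ be unimodal with a bounded density, and put
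\[
J_\mu=\{s\mid s-\ri h\in G_\mu(\C^+)\}=\{s\mid N_\mu(s-\ri h)>0\}.
\]
Both $G_\mu$ and $G_{\mu^\#}$ are injective. By Lemma~\ref{subtract} and \eqref{mass}, the hypothesis gives
\[
\int_\R(N_\mu-tD)_+\d s\le\int_\R(N_{\mu^\#}-tD)_+\d s .
\]
Moreover $\int N_\mu\d s=\int N_{\mu^\#}\d s=M_\mu(h)$. Subtracting and dividing by $t$, we obtain
\[
\int_\R\min\{N_\mu/t,D\}\d s\ge\int_\R\min\{N_{\mu^\#}/t,D\}\d s .
\]
As $t\searrow0$, monotone convergence yields
\begin{equation}\label{slices}
\int_{J_\mu}D\d s\ge\int_{J_{\mu^\#}}D\d s .
\end{equation}

Now fix $s_0\in\R$ and $\ell>0$. Let $\beta$ be the uniform law on $[-b_-,b_+]$, where $b_\pm>0$ are determined by
\[
b_-+b_+=\frac{2\pi}h,\qquad\frac h{2\pi}\log\frac{b_-}{b_+}=s_0 .
\]
Then $v_\beta\le h/2$, and $G_\beta(z)\to s_0-\ri h/2$ as $z\to0$ in $\C^+$. Put $r^2=\ell^2+h^2/4$. Let $\gamma$ be the centered semicircle law of variance $r^{-2}$, so that $G_\gamma(\C^+)=\{w\in\C^-\mid|w|<r\}$, and let $\gamma_\eps$ be its dilation by $\eps$. For small $\eps$ the law $\mu=(1-\eps)\beta+\eps\gamma_\eps$ is unimodal with a bounded density, and $\mu^\#=(1-\eps)\beta^\#+\eps\gamma_\eps$. We have
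\[
G_\mu(\eps\xi)=(1-\eps)G_\beta(\eps\xi)+G_\gamma(\xi).
\]

If $G_\mu(\eps\xi)=s-\ri h$, then $v_\gamma(\xi)\ge h/2$, so $\xi$ lies in a bounded set that does not depend on $\eps$. Hence $G_\gamma(\xi)=s-s_0-\ri h/2+o(1)$ as $\eps\to0$, uniformly in $s$. Since $|G_\gamma|<r$, it follows that
\[
J_\mu\subseteq[s_0-\ell-o(1),\,s_0+\ell+o(1)].
\]
On the other hand, $G_{\mu^\#}(\eps\xi)\to G_\gamma(\xi)-\ri h/2$ locally uniformly on $\C^+$. By Hurwitz's theorem, each $s$ in $(-\ell,\ell)$ belongs to $J_{\mu^\#}$ for all small $\eps$. From \eqref{slices} and Fatou's lemma we conclude that
\[
\int_{s_0-\ell}^{s_0+\ell}D\d s\ge\int_{-\ell}^\ell D\d s\qquad(s_0\in\R).
\]
The left side thus has a minimum at $s_0=0$. Its second derivative there is $D'(\ell)-D'(-\ell)=2D'(\ell)$, so $D'(\ell)\ge0$.
\end{proof}

\begin{theorem}\label{main-iff}
Let $\nu\in\ID(\boxplus)$ be symmetric with L\'evy measure $\rho$. The following are equivalent.
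\begin{enumerate}
\item[\rm(i)] $(\mu\boxplus\nu_t)(C)\le(\mu^\#\boxplus\nu_t)(C^\#)$ for all probability measures $\mu$, all $t>0$ and all Borel sets $C$.
\item[\rm(ii)] The inequality in \textup{(i)} holds whenever $\mu$ is unimodal with a bounded density.
\item[\rm(iii)] $\rho({\rm d}x)=k(x)\d x/|x|$, where $|x|k(x)$ is a decreasing function of $|x|$.
\end{enumerate}
In particular, these conditions imply that $\nu$ is freely selfdecomposable. A symmetric free stable law of index $\alpha$ satisfies them if and only if $1\le\alpha\le2$.
\end{theorem}

\begin{proof}
Condition (iii) says that the measure $m$ in \eqref{defD} has an even density $g$ that increases with $|t|$; the relation is $g(1/x)=|x|k(x)$. In that case $g^\flat=g$ almost everywhere, so $(\nu_t)^\flat=\nu_t$ for all $t$. Thus (iii) implies (i) by Theorem~\ref{main-functions}. Clearly (i) implies (ii).

Assume (ii). By Lemmas~\ref{Mfacts}(ii) and~\ref{necessary}, the measures $\pi^{-1}D_\nu(s-\ri h)\d s$ have increasing densities on $(0,\infty)$. By \eqref{defD} they converge vaguely to $m$ as $h\searrow0$. Their distribution functions are convex on $(0,\infty)$, and convexity is preserved in the limit. So $m$ has an increasing density on $(0,\infty)$, and (iii) follows by symmetry.

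For the stable laws, $|x|k(x)$ is a positive multiple of $|x|^{1-\alpha}$ if $\alpha<2$, and $k=0$ if $\alpha=2$.
\end{proof}

The symmetric free stable laws are unimodal \cite{BP}, so they satisfy $\nu_t^\#=\nu_t$. Taking $\alpha<1$, we see that \eqref{free} fails for $n=2$, even when both factors are unimodal. The failure can be arbitrarily large.

\begin{proposition}\label{no-constant}
Let $0<\alpha<1$, and let $\nu$ be the symmetric free stable law with $R_\nu(w)=-\ri(\ri w)^{\alpha-1}$. There is a constant $b_\alpha$ with the following property. For every $b>0$ there are a unimodal $\mu$ and a $t>0$ such that $\mu^\#\boxplus\nu_t$ has a density bounded by $b_\alpha$, while $\mu\boxplus\nu_t$ has no density bounded by $b$.
\end{proposition}

\begin{proof}
Here $D_\nu(w)=\re(h+\ri s)^{\alpha-1}$, so
\[
\sin(\tfrac{\pi\alpha}2)\,|w|^{\alpha-1}\le D_\nu(w)\le|w|^{\alpha-1}.
\]
Take $h_0>\pi\max\{1,b\}$, and choose $s_0>0$ so large that $s_0^{\alpha-1}<1/(h_0-\pi)$. Let $\beta$ be the uniform law on an interval of length $1$ around $0$, placed so that $G_\beta(z)\to s_0-\ri\pi$ as $z\to0$. Put $\mu=t\delta_0+(1-t)\beta$ with $0<t<1$.

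As $t\to0$ we have $G_\mu(t\xi)\to1/\xi+s_0-\ri\pi$ locally uniformly on $\C^+$. The limit takes the value $w_0=s_0-\ri h_0$ at $\xi=\ri/(h_0-\pi)$. By Hurwitz's theorem, for small $t$ the point $w_0$ has a preimage $\zeta$ under $G_\mu$ with $\im\zeta>tD_\nu(w_0)$. By \eqref{subtraction}, $w_0$ lies in the range of $G_{\mu\boxplus\nu_t}$. Hence $\sup v_{\mu\boxplus\nu_t}\ge h_0>\pi b$.

Next, $\mu^\#=t\delta_0+(1-t)U_{1/2}$. Suppose that $w=s-\ri h$ lies in the range of $G_{\mu^\#\boxplus\nu_t}$ and that $h\ge8$. By \eqref{subtraction}, $w=G_{\mu^\#}(\zeta)$ for some $\zeta$ with $\im\zeta>tD_\nu(w)$. From $h\le t/|\zeta|+\pi$ we get $|\zeta|<1/4$, and therefore $|G_{U_{1/2}}(\zeta)|\le4$. So $t/|\zeta|\ge|w|-4\ge|w|/2$, and
\[
t\sin(\tfrac{\pi\alpha}2)\,|w|^{\alpha-1}<\im\zeta\le\frac{2t}{|w|}.
\]
This gives $h\le|w|\le(2/\sin\frac{\pi\alpha}2)^{1/\alpha}$. We may thus take $\pi b_\alpha=\max\{8,(2/\sin\frac{\pi\alpha}2)^{1/\alpha}\}$.
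\end{proof}

\begin{remark}
(a) For the semicircle law $\nu_t$ of variance $t$ we have $D_{\nu_t}=th$. Then \eqref{green} and \eqref{subtraction} give the exact formula
\[
M_{\mu\boxplus\nu_t}(h)=\int_\R\big(v_\mu(x+\ri th)-h\big)_+\d x .
\]
This is an integrated form of the relation between level sets in \cite{Bi97} that was used in \cite{HU}.

(b) Hasebe and Ueda \cite{HU23} proved that the free L\'evy measure of the classical normal distribution has the form $x^{-2}\psi(|x|)\d x$ with $\psi$ decreasing. Theorem~\ref{main-iff} therefore shows that $(\mu\boxplus N(0,1))(C)\le(\mu^\#\boxplus N(0,1))(C^\#)$ for all $\mu$ and $C$.

(c) The necessity in Theorem~\ref{main-iff} uses small times $t$. We have not characterized the individual symmetric unimodal laws $\nu$ for which $(\mu\boxplus\nu)(C)\le(\mu^\#\boxplus\nu)(C^\#)$ holds for all $\mu$ and $C$.
\end{remark}

\begin{thebibliography}{99}\small

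\bibitem{Ba74} A.~Baernstein II, \emph{Integral means, univalent functions and circular symmetrization}, Acta Math.\ {\bf133} (1974), 139--169.

\bibitem{Ba78} A.~Baernstein II, \emph{Some sharp inequalities for conjugate functions}, Indiana Univ.\ Math.\ J.\ {\bf27} (1978), 833--852.

\bibitem{BM} R.~Ba\~nuelos and P.~J.~M\'endez-Hern\'andez, \emph{Symmetrization of L\'evy processes and applications}, J.\ Funct.\ Anal.\ {\bf258} (2010), 4026--4051.

\bibitem{BT} O.~E.~Barndorff-Nielsen and S.~Thorbj{\o}rnsen, \emph{Self-decomposability and L\'evy processes in free probability}, Bernoulli {\bf8} (2002), 323--366.

\bibitem{BB} S.~T.~Belinschi and H.~Bercovici, \emph{A new approach to subordination results in free probability}, J.\ Anal.\ Math.\ {\bf101} (2007), 357--365.

\bibitem{BP} H.~Bercovici and V.~Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by P.~Biane, Ann.\ of Math.\ {\bf149} (1999), 1023--1060.

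\bibitem{BV} H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ.\ Math.\ J.\ {\bf42} (1993), 733--773.

\bibitem{Bi97} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ.\ Math.\ J.\ {\bf46} (1997), 705--718.

\bibitem{Bi98} P.~Biane, \emph{Processes with free increments}, Math.\ Z.\ {\bf227} (1998), 143--174.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb and J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J.\ Funct.\ Anal.\ {\bf17} (1974), 227--237.

\bibitem{Bu} A.~Burchard, \emph{Cases of equality in the Riesz rearrangement inequality}, Ann.\ of Math.\ {\bf143} (1996), 499--527.

\bibitem{ESS} M.~Ess\'en, D.~F.~Shea and C.~S.~Stanton, \emph{A value-distribution criterion for the class $L\log L$, and some related questions}, Ann.\ Inst.\ Fourier {\bf35} (1985), 127--150.

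\bibitem{FHS} U.~Franz, T.~Hasebe and S.~Schlei{\ss}inger, \emph{Monotone increment processes, classical Markov processes, and Loewner chains}, Dissertationes Math.\ {\bf552} (2020); arXiv:1811.02873.

\bibitem{HS} T.~Hasebe and N.~Sakuma, \emph{Unimodality for free L\'evy processes}, Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ {\bf53} (2017), 916--936.

\bibitem{HT} T.~Hasebe and S.~Thorbj{\o}rnsen, \emph{Unimodality of the freely selfdecomposable probability laws}, J.\ Theoret.\ Probab.\ {\bf29} (2016), 922--940.

\bibitem{HU} T.~Hasebe and Y.~Ueda, \emph{Large time unimodality for classical and free Brownian motions with initial distributions}, ALEA {\bf15} (2018), 353--374.

\bibitem{HU23} T.~Hasebe and Y.~Ueda, \emph{On the free L\'evy measure of the normal distribution}, Electron.\ J.\ Probab.\ {\bf28} (2023).

\bibitem{Ri} F.~Riesz, \emph{Sur une in\'egalit\'e int\'egrale}, J.\ London Math.\ Soc.\ {\bf5} (1930), 162--168.

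\bibitem{Ro} B.~A.~Rogozin, \emph{An estimate for the maximum of the convolution of bounded densities}, Teor.\ Veroyatnost.\ i Primenen.\ {\bf32} (1987), 53--61.

\bibitem{Sa} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{ST} D.~Shlyakhtenko and T.~Tao, \emph{Fractional free convolution powers}, with an appendix by D.~Jekel, arXiv:2009.01882.

\bibitem{So} S.~L.~Sobolev, \emph{On a theorem of functional analysis}, Mat.\ Sb.\ {\bf4} (1938), 471--497.

\bibitem{SV} S.~J.~Szarek and D.~Voiculescu, \emph{Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality}, Comm.\ Math.\ Phys.\ {\bf178} (1996), 563--570.

\bibitem{Vo} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory I}, Comm.\ Math.\ Phys.\ {\bf155} (1993), 71--92.

\bibitem{WM} L.~Wang and M.~Madiman, \emph{Beyond the entropy power inequality, via rearrangements}, IEEE Trans.\ Inform.\ Theory {\bf60} (2014), 5116--5137.

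\end{thebibliography}

\end{document}
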